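\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\trank}{\operatorname{trank}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}

\title{A Short Proof of the Lower Bounds for Maximum Minimal Hitting Set\\
and for Minimal-Transversal Enumeration in Bounded Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

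\begin{document}
\maketitle

\begin{abstract}
Mary (2026) proved ETH and SETH lower bounds for deciding whether a
hypergraph has a large minimal transversal, and deduced lower bounds for
enumerating minimal transversals in bounded dimension. That proof imports
a padding construction of Kobayashi, Kurita, and Wasa together with its
analysis. We give a short self-contained proof of all these bounds. Our
hypergraph is a product of a constant number of gadgets, and the analysis
rests on one observation: two vertices of the same block hit all but a
bounded number of the hyperedges of that block's gadget.
The shorter argument also gives better exponents. For fixed $k\geq4$ and
$c<k-2$, an algorithm that detects a minimal transversal of size at least
$k$ in time $\poly(n)m^c$ would solve CNF-SAT, with clauses of any width,
exponentially faster than exhaustive search. So would a polynomial-delay
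enumeration algorithm for dimension three, a case left open by Mary.
\end{abstract}

\section{Introduction}

The minimal transversals of a hypergraph can be listed in time
quasipolynomial in the combined size of the input and the output
\cite{FK96}. Kobayashi, Kurita, and Wasa \cite{KKW26} recently showed that
a polynomial bound would contradict the Exponential Time Hypothesis (ETH).
When the hyperedges have bounded size, that is, in bounded
\emph{dimension}, incremental-polynomial algorithms are known \cite{EG95},
and they extend to bounded VC-dimension \cite{Mar24}. Their degree in the
number of solutions grows with the dimension.

A related decision problem is \textsc{Maximum Minimal Hitting Set} (MMHS):
does a hypergraph with $n$ vertices and $m$ hyperedges have a minimal
transversal of size at least $k$? Under ETH it has no $(n+m)^{o(k)}$
algorithm \cite{ABCS23}. Schirneck \cite{Sch26} asked how the cost must be
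shared between $n$ and $m$, and tied this question to enumeration in
bounded dimension.

Mary \cite{Mar26} then proved that the exponent of $m$ must grow with $k$,
however large the exponent of $n$ is allowed to be. We give a simpler proof
of both forms of this theorem and of their consequences.

\begin{enumerate}
\item Under ETH, MMHS has no algorithm with running time
$n^{f(k)}m^{o(k)}$. In dimension at most $r$, time
$n^{f(r)}(s+1)^{o(r)}$ suffices neither to decide whether a list of $s$
minimal transversals is complete, nor to enumerate all minimal
transversals when there are $s$ of them.

\item Under the Strong Exponential Time Hypothesis (SETH), for fixed
$k\geq4$, the exponent of $m$ is at least $k-2$. For fixed dimension
$r\geq3$, the exponent of $s+1$ is at least $r-1$. The bounds in
\cite{Mar26} are $t$ for $k=2t+1$ and $t$ for $r=2t$, where $t\geq2$.
\end{enumerate}

The only earlier proof known to us is the one in \cite{Mar26}. It tunes the
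parameters of the construction of \cite{KKW26} and takes its correctness
from Lemmas~5--7 of that paper. We keep the central idea of \cite{KKW26},
which is to label partial assignments by polynomials of low degree. The
change is that each block of variables receives its own gadget, and the
gadgets are combined by a product. A transversal of the product is just a
transversal of one gadget, so the blocks can be analysed one at a time.
This also removes the need for a finite field, for a growing number of
blocks, and for a bound on the clause width. The construction and its
correctness proof take about a page (Lemma~\ref{lem:reduction}) and rely on
no outside result beyond the bound on the number of roots of a polynomial.

Since \cite{Mar26} appeared, refutations of ETH, and hence of SETH, have
been announced; see \cite{MIT26} for an account. We make no use of them.
They would make any statement that assumes ETH vacuous, so we derive
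everything from an unconditional implication (Theorem~\ref{thm:main}).
It shows that all the lower bounds above also hold under the version of
SETH for clauses of unbounded width \cite{CDL16}, which remains open
\cite[Section~1.2]{MIT26}.

\section{Preliminaries and conventions}

We identify a hypergraph $\cH$ on a vertex set $V$ with its set of
hyperedges, and put $n=|V|$ and $m=|\cH|$. A set $T\subseteq V$ \emph{hits}
a set $E$ if $T\cap E\neq\varnothing$, and \emph{misses} it otherwise. It
is a \emph{transversal} of $\cH$ if it hits every hyperedge. We denote by
$\Tr(\cH)$ the family of inclusion-minimal transversals, and by
$\trank(\cH)$ the largest size of one of them. Thus MMHS asks whether
$\trank(\cH)\geq k$. As in the lower bounds of \cite{Mar26}, an input of
MMHS may have nested hyperedges. We discard the trivial inputs that have no
hyperedge or an empty one.

\subsection{Enumeration problems}

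The \emph{dimension} of a hypergraph $\cG$ is the largest size of a
hyperedge. In fixed dimension the encoding size $|\cG|$ is polynomial in
$n$, so the factors $\poly(n)$ and $\poly(|\cG|)$ are interchangeable.

In the \emph{new-transversal problem} we are given $\cG$ and a family
$\cS\subseteq\Tr(\cG)$ of size $s$, and must decide whether
$\cS\neq\Tr(\cG)$. In the \emph{enumeration problem} we must list the
$Q=|\Tr(\cG)|$ minimal transversals and halt. The $i$-th \emph{delay},
$0\leq i\leq Q$, is the time from the $i$-th output (or the start) to the
next output (or the halt). \emph{Polynomial delay} means that all delays
are polynomial in the input size.

\subsection{ETH and SETH}

A CNF formula has $N\geq1$ variables and $M$ distinct clauses. The notation
$O^*$ hides a polynomial in $N+M$, whose degree may depend on the fixed
parameters. If the clauses have width at most a constant $d$, then
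$M=O(N^d)$.

We take ETH in the form used in \cite{Mar26}: no algorithm solves $3$-SAT
in time $2^{o(N)}$. SETH says that there is no $\rho<1$ such that, for
every fixed $d$, $d$-SAT is solvable in time $O^*(2^{\rho N})$ \cite{IP01}.
\emph{CNF-SETH} says that there is no $\rho<1$ such that CNF-SAT, with
clauses of any width, is solvable in time $O^*(2^{\rho N})$ \cite{CDL16}.
SETH implies CNF-SETH.

\section{A product form of the reduction of Kobayashi, Kurita and Wasa}

A satisfying assignment will be a choice of one vertex in each of $\ell$
blocks. The difficulty is that a transversal can cheat by taking two
vertices from one block. We arrange that two such vertices hit almost
everything, so that a cheating minimal transversal is small.

\begin{lemma}\label{lem:reduction}
Fix integers $t\geq1$ and $\ell\geq t+2$. From a CNF formula $\varphi$ one
can construct, in time $O^*(2^{N/\ell+N/t})$, a hypergraph $\cH$ with
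$n=O(2^{N/\ell})$ vertices and $m=O^*(2^{N/t})$ hyperedges such that
\[
 \varphi\text{ is satisfiable}
 \quad\Longleftrightarrow\quad
 \trank(\cH)\geq t+2 .
\]
The construction is uniform in $t$ and $\ell$.
\end{lemma}

\begin{proof}
\emph{Construction.}
Let $b=\lceil N/(t\ell)\rceil$ and $q=2^b$. After adding unused variables,
split the variables into $\ell$ groups of size $tb$. The \emph{block} $B_i$
is the set of assignments to the $i$-th group, and $V$ is the disjoint
union of the blocks. Let $C_1,\dots,C_J$, with $J=M+\ell$, be the following
subsets of $V$: the $\ell$ blocks and, for each clause, the set of vertices
that make one of its literals true. Then the satisfying assignments are
exactly the sets that hit every $C_j$ and have at most one vertex in each
block.

Read the $tb$ bits of a vertex $u$ as $t$ integers in $\{0,\dots,q-1\}$,
and take them as the coefficients of a polynomial $u(x)$ of degree less
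than $t$. Since $t<J$, we have $0\leq u(j)<qJ^t$ for $1\leq j\leq J$. The
gadget $\cH_i$ of the block $B_i$ has the hyperedges
\begin{equation}\label{eq:gadget}
 E_i(j,y)=C_j\cup\{u\in B_i: u(j)\neq y\},
 \qquad 1\leq j\leq J,\quad 0\leq y<qJ^t,
\end{equation}
where $j$ and $y$ are integers. The hypergraph $\cH$ is the product
\begin{equation}\label{eq:product}
 \cH=\{E_1\cup\dots\cup E_\ell:\ E_1\in\cH_1,\dots,E_\ell\in\cH_\ell\}.
\end{equation}
As $q\leq2\cdot2^{N/(t\ell)}$, we have $n=\ell q^t=O(2^{N/\ell})$ and
$m\leq(qJ^{t+1})^\ell=O^*(2^{N/t})$. Each union in \eqref{eq:product} is
written down in time $O^*(n)$, and sorting removes repetitions.

\smallskip
\emph{Three observations.}
\begin{enumerate}[label=(\alph*)]
\item\label{o:product}
\emph{A set is a transversal of $\cH$ if and only if it is a transversal of
some $\cH_i$.}
Indeed, it misses a union $E_1\cup\dots\cup E_\ell$ exactly when it misses
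every $E_i$.

\item\label{o:one}
\emph{A set $T$ that hits every $C_j$ is a transversal of $\cH_i$, and the
converse holds if $|T\cap B_i|\leq1$.}
The first part is clear from \eqref{eq:gadget}. For the converse, pick
$u\in B_i$ with $T\cap B_i\subseteq\{u\}$. Then $T$ can hit $E_i(j,u(j))$
only inside $C_j$.

\item\label{o:two}
\emph{If $u,v\in B_i$ are distinct, then $\{u,v\}$ misses at most $t-1$
hyperedges of $\cH_i$.}
Missing $E_i(j,y)$ forces $u(j)=v(j)=y$, and the nonzero polynomial $u-v$
has at most $t-1$ roots.
\end{enumerate}

\emph{Correctness.}
A satisfying assignment, viewed as a set of $\ell\geq t+2$ vertices, is a
transversal of $\cH$ by \ref{o:product} and \ref{o:one}. Each proper subset
misses a block, which is one of the sets $C_j$. By \ref{o:one} such a
subset is a transversal of no $\cH_i$, so the assignment is a minimal
transversal.

Conversely, let $T\in\Tr(\cH)$ have at least $t+2$ vertices. We claim that
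\begin{equation}\label{eq:claim}
 \text{if $T$ is a transversal of $\cH_i$, then }|T\cap B_i|\leq1 .
\end{equation}
Otherwise take two vertices of $T\cap B_i$, and add one vertex of $T$ from
each hyperedge of $\cH_i$ that they miss. By \ref{o:two} and
\ref{o:product}, this gives a transversal of $\cH$ inside $T$ with at most
$t+1$ vertices, contradicting minimality.

Now $T$ is a transversal of some $\cH_i$, so by \eqref{eq:claim} and
\ref{o:one} it hits every $C_j$. It is then a transversal of \emph{every}
$\cH_i$, so by \eqref{eq:claim} it has at most one vertex in each block.
Hence $T$ is a satisfying assignment.
\end{proof}

\begin{remark}[What is borrowed and what is changed]
Three ideas above are due to \cite{KKW26}: padding the constraints of a
choice of partial assignments, labelling the vertices by polynomials, and
shrinking a transversal that has two vertices in one block. In their
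construction, as presented in \cite[Section~3]{Mar26}, a padded hyperedge
is specified by a single constraint, common to all blocks, and one field
element per block. A cheating transversal is then shrunk to size $2t$. In
\eqref{eq:product} the constraint is chosen afresh in each block. This is
what gives \ref{o:product}, and it reduces the shrinking step to the count
in \ref{o:two}, with size $t+1$.

The other ingredients are standard. Observation~\ref{o:product} is the
classical description of the transversals of a product \cite{Ber89}.
Observation~\ref{o:two} is the distance property of Reed--Solomon codes,
here over the integers. Splitting the variables into a large constant
number of groups is the technique of \cite{PW10}.
\end{remark}

\section{Hardness of maximum minimal hitting set}

Both lower bounds for MMHS follow from one implication, which assumes no
complexity hypothesis.

\begin{theorem}[From MMHS to CNF-SAT]\label{thm:main}
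Fix an integer $k\geq3$ and a real $c\geq1$. Suppose that
$\trank(\cH)\geq k$ can be decided in time $\poly(n)(m+1)^c$. Then, for
every $\varepsilon>0$, CNF-SAT can be solved in time
$O^*\bigl(2^{(c/(k-2)+\varepsilon)N}\bigr)$.
\end{theorem}

\begin{proof}
Let $f\geq1$ bound the degree of the polynomial in $n$. Apply
Lemma~\ref{lem:reduction} with $t=k-2$ and a fixed
$\ell\geq\max\{k,f/\varepsilon\}$. Building $\cH$ and testing it take time
$O^*(2^{fN/\ell+cN/t})$.
\end{proof}

The next two theorems contain Theorems~4.1 and~4.3 of \cite{Mar26}.

\begin{theorem}[MMHS under ETH]\label{thm:eth}
Assume ETH or CNF-SETH, and let $a,f,g:\mathbb N\to\mathbb R_{\geq0}$ with
$g(k)=o(k)$. Then no algorithm solves MMHS in time
$a(k)(n+1)^{f(k)}(m+1)^{g(k)}$.
\end{theorem}

\begin{proof}
Suppose that one does. Given $\delta>0$, fix $k\geq3$ with
$\max\{1,g(k)\}/(k-2)<\delta$. By Theorem~\ref{thm:main}, CNF-SAT is
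solvable in time $O^*(2^{\delta N})$, and CNF-SETH fails.

To obtain one algorithm for all $\delta$, run the procedures for all pairs
$\ell\geq k\geq3$ in parallel, giving the pair $(k,\ell)$ a share
$2^{-k-\ell}$ of the steps. Each procedure is correct, so we may return the
first answer. This solves $3$-SAT in time $O(2^{\delta N})$ for every
$\delta>0$, that is, in time $2^{o(N)}$, and ETH fails too.
\end{proof}

\begin{theorem}[MMHS under SETH]\label{thm:seth}
Assume SETH, or only CNF-SETH. For fixed $k\geq4$ and $c<k-2$, no algorithm
decides $\trank(\cH)\geq k$ in time $\poly(n)(m+1)^c$. In particular, this
holds for $k=2t+1$ and $c<t$, whenever $t\geq2$.
\end{theorem}

\begin{proof}
Since $k-2>1$, we may assume $c\geq1$. Apply Theorem~\ref{thm:main} with
$\varepsilon<1-c/(k-2)$.
\end{proof}

\section{The new-transversal problem and enumeration under ETH}

The passage from MMHS to bounded dimension is that of \cite{Sch26} and
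\cite[Section~5]{Mar26}. We prove it here to keep the paper self-contained.

\begin{lemma}[Small transversals]\label{lem:dual}
Let $r\geq1$ and $\cG=\{T\in\Tr(\cH):|T|\leq r\}$, on the vertex set $V$ of
$\cH$. Then $\trank(\cH)\leq r$ if and only if $\Tr(\cG)\subseteq\cH$.
\end{lemma}

\begin{proof}
Suppose that $\cG=\Tr(\cH)$, and let $X\in\Tr(\cG)$. The set $V\setminus X$
contains no member of $\Tr(\cH)$, so it misses some $E\in\cH$. Thus
$E\subseteq X$. As $E$ is itself a transversal of $\cG$, we get $X=E$.

Conversely, let $T\in\Tr(\cH)$ with $|T|>r$. By minimality $T$ contains no
member of $\cG$, so $V\setminus T$ contains some $X\in\Tr(\cG)$. Since $T$
misses $X$, we have $X\notin\cH$.
\end{proof}

\begin{lemma}[Transfer to bounded dimension]\label{lem:transfer}
Fix $r\geq1$ and a rational $c\geq1$. Suppose that, in dimension at most
$r$, the new-transversal problem can be solved in time $\poly(n)(s+1)^c$,
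or the enumeration problem in total time $\poly(n)(Q+1)^c$. Then
$\trank(\cH)\geq r+1$ can be decided in time $\poly(n)(m+1)^c$. The
reduction is uniform in $r$ and in the assumed time bound.
\end{lemma}

\begin{proof}
Compute the hypergraph $\cG$ of Lemma~\ref{lem:dual} by testing all sets of
size at most $r$. Compute $\cS=\cH\cap\Tr(\cG)$ by testing each hyperedge
of $\cH$. Both steps take time $(n+1)^{O(r)}m$, and $s=|\cS|\leq m$. By
Lemma~\ref{lem:dual}, $\trank(\cH)\geq r+1$ if and only if
$\cS\neq\Tr(\cG)$, which is an instance of the new-transversal problem.

Given an enumeration algorithm instead, run it on $\cG$ for the time that
its bound allows when $Q=s$. Then $\cS=\Tr(\cG)$ if and only if it halts
within that time with exactly $s$ outputs.
\end{proof}

No hyperedge of $\cG$ contains another, so the bounds below hold even for
Sperner inputs. The first one gives Corollaries~5.3 and~5.4 of
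\cite{Mar26}.

\begin{corollary}[Growing dimension]\label{cor:eth}
Assume ETH or CNF-SETH, and let $A,F,G$ be computable nonnegative functions
with $G(r)=o(r)$. No single algorithm, for all $r$ and all hypergraphs of
dimension at most $r$, solves the new-transversal problem in time
$A(r)(n+1)^{F(r)}(s+1)^{G(r)}$, or the enumeration problem in total time
$A(r)(n+1)^{F(r)}(Q+1)^{G(r)}$.
\end{corollary}

\begin{proof}
Increasing $A,F,G$ by bounded amounts, we may assume that they take
positive integer values. Lemma~\ref{lem:transfer} with $r=k-1$ then gives
an MMHS algorithm in which the exponent of $m+1$ is $G(k-1)=o(k)$. This
contradicts Theorem~\ref{thm:eth}.
\end{proof}

\section{SETH: lower bounds for every fixed dimension from three on}

Taking $r=2t$ in the two statements of this section gives Theorem~6.1 and
Corollaries~6.2 and~6.3 of \cite{Mar26}, with $2t-1$ in place of $t$.

\begin{theorem}[Fixed dimension]\label{thm:fixed}
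Assume SETH, or only CNF-SETH. Fix $r\geq3$ and $c<r-1$. In dimension at
most $r$, no algorithm solves the new-transversal problem in time
$\poly(|\cG|)(s+1)^c$, or the enumeration problem in total time
$\poly(|\cG|)(Q+1)^c$.
\end{theorem}

\begin{proof}
Increase $c$ to a rational number in $[1,r-1)$. Then apply
Lemma~\ref{lem:transfer} and Theorem~\ref{thm:seth} with $k=r+1$.
\end{proof}

\begin{corollary}[Delay]\label{cor:delay}
Under the same hypothesis, for fixed $r\geq3$ and $\delta<r-2$, the minimal
transversals of hypergraphs of dimension at most $r$ cannot be enumerated
with $i$-th delay $\poly(|\cG|)(i+1)^\delta$. In particular, polynomial
delay is impossible in dimension at most three.
\end{corollary}

\begin{proof}
We may assume $\delta\geq0$. The $Q+1$ delays add up to at most
$\poly(|\cG|)(Q+1)^{\delta+1}$, and $\delta+1<r-1$.
\end{proof}

\begin{remark}[The boundary]
Dimension three was left open in \cite[Remark~6.4]{Mar26}. It corresponds
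to $t=2$ in Lemma~\ref{lem:reduction}, where the vertices of a block are
lines and two lines cross at most once. In dimension two, polynomial delay
is achievable \cite{JYP88}.
\end{remark}

\section{Discussion}

Schirneck \cite{Sch26} solves MMHS in time $O(\Delta^{k-2}mn^{k-1})$, where
$\Delta\leq m$ is the maximum degree. For fixed $k\geq4$,
Theorem~\ref{thm:seth} therefore places the best exponent of $m$ between
$k-2$ and $k-1$, conditionally on CNF-SETH.

The VC-dimension of a hypergraph is at most its dimension, so
Theorem~\ref{thm:fixed} also applies to VC-dimension at most $r$. On that
class, the algorithm of \cite{Mar24} solves the new-transversal problem
with exponent at most $r+2$ in $s+1$; see \cite[Section~7]{Mar26}. Our
lower bound is $r-1$. The comparison in \cite{Mar26} left a factor of about
two between the two exponents, and the gap is now an additive constant.

\end{document}
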